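\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\truth}[1]{[\![ #1 ]\!]}
\newcommand{\creals}{{^{\omega}}2}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Universally measurable sets and a covering property of random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larson, Neeman and Shelah answered a question of Mauldin by showing that, after forcing with a random algebra of suitable size, only continuum many sets of reals are universally measurable. They identified these as the sets which, along with their complements, are unions of $\mathfrak{c}^{V}$ many Borel sets. We give a simpler proof of these results. It uses no intermediate models, no factorization of the random algebra and no names for measures. Both directions of the characterization follow by counting arguments from one application of the Borel--Cantelli lemma.
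\end{abstract}

\vspace{\baselineskip}

Call a subset of a Polish space \emph{universally measurable} if the completion of every Borel probability measure on the space measures it, and \emph{universally null} if every atomless Borel probability measure gives it outer measure zero. Hausdorff's universally null set of size $\aleph_{1}$ supplies $2^{\aleph_{1}}$ sets of each kind. Laver found a model with only $\mathfrak{c} = 2^{\aleph_{0}}$ universally null sets of reals (see \cite{M83}), and in 1978 Mauldin asked whether there must be more than $\mathfrak{c}$ universally measurable ones. Larson, Neeman and Shelah \cite{LNS} showed that there need not be. They proved that in an extension of $V$ by any random algebra $\mathbb{B}(X)$, each universally measurable set is a union of $\mathfrak{c}^{V}$ many Borel sets. When $|X| > \mathfrak{c}^{V}$, having this property for a set and for its complement is equivalent to universal measurability, and when $|X|$ is an infinite cardinal $\kappa$ with $\kappa^{\mathfrak{c}} = \kappa$ in $V$, the extension has just continuum many such sets. We reprove these three statements as Theorems \ref{union}, \ref{equiv} and \ref{count}.

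The shorter of the two proofs in \cite{LNS} reflects the given set to an intermediate model and then analyzes the quotient forcing. Later work on other models \cite{LS, Go} follows the same plan. We stay in the final model and work there with the coin-tossing measure. We construct $\aleph_{1}$ disjoint sets of coordinates. The countable support of a real must miss one of them, and this gap places the real in one of the desired Borel sets. The ideas of closing off under supports, and of holding some coordinates fixed while the others vary, come from \cite{LNS}. The last section compares the arguments in more detail.

\begin{notation}
Throughout, $V$ is the ground model and $\lambda$ is $\mathfrak{c}^{V}$. Without a superscript, $\mathfrak{c}$ will from now on be the continuum of the extension.
\end{notation}

\section{Definitions and standard facts}\label{facts}

We write $\mu$ for the coin-tossing measure on $\creals$, and call a set \emph{null} if it is contained in a Borel set of $\mu$-measure zero. A nonzero $\sigma$-finite measure has the same sets of measure zero as some probability measure, so admitting $\sigma$-finite measures would not affect the definition of universal measurability.

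We use three textbook facts about a nonempty Polish space $P$ and a Borel probability measure $\nu$ on it (see Sections 15 and 17 of \cite{Ke}).
\begin{itemize}
\item Some Borel function maps $\creals$ onto $P$.
\item Some Borel function $g \colon \creals \to P$ \emph{carries $\mu$ to $\nu$}, meaning that $\nu(B) = \mu(g^{-1}[B])$ for all Borel $B \subseteq P$.
\item Each set measured by the completion of $\nu$ has a $\sigma$-compact subset of the same measure.
\end{itemize}

We also recall that for each null set $N$ there are clopen sets $C_{n}$ $(n \in \omega)$ with $\mu(C_{n}) \leq 2^{-n}$ such that each point of $N$ is in $C_{n}$ for infinitely many $n$. Indeed, for each $k \geq 1$ cover $N$ by a sequence of clopen sets whose measures sum to at most $2^{-k}$, and merge these sequences into one sequence $\langle D_{i} : i \in \omega \rangle$. Choose $0 = i_{0} < i_{1} < \cdots$ with $\sum_{i \geq i_{n}} \mu(D_{i}) \leq 2^{-n}$, and let $C_{n} = \bigcup \{ D_{i} : i_{n} \leq i < i_{n+1} \}$.

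\section{The random algebra and null sets}

Fix a nonempty set $X \in V$. The \emph{Baire} subsets of ${^{X}}2$ are those built from the sets $\{ u : u(i) = 1 \}$, for $i \in X$, by complements and countable unions. A \emph{code} is a record of such a construction; it mentions only countably many coordinates $i$. The \emph{random algebra} $\mathbb{B}(X)$ is the algebra of Baire sets modulo sets of measure zero for the coin-tossing measure $m$ on ${^{X}}2$. A generic filter for it determines a function $F \colon X \to 2$, and we write $V[F]$ for the extension. By induction on codes, the class of a Baire set is in the generic filter just in case $F$ belongs to the set with the same code in $V[F]$. See \cite{Ku} for this background.

The algebra $\mathbb{B}(X)$ is complete and c.c.c. Hence it preserves cardinals, and each subset of $X$ of size at most $\lambda$ in $V[F]$ is contained in a subset of $X$ of size at most $\lambda$ in $V$.

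\begin{notation}
The letters $b$, $S$ and $Y$ always denote subsets of $X$ \emph{which belong to $V$}, and $d$ and $e$ always denote functions from $\omega$ to $X$ \emph{which belong to $V$}. In $V[F]$, we let $\mathcal{F}$ be the set of Borel functions $f \colon \creals \times \creals \to \creals$ coded in $V$. Thus $|\mathcal{F}| \leq \lambda$.
\end{notation}

The first lemma is the usual reading of a real from countably many coordinates.

\begin{lem}\label{read}
For each $x \in \creals$ in $V[F]$ there is a countable $b$ such that, whenever $b \subseteq \ran(d) \cup \ran(e)$, there is an $f \in \mathcal{F}$ with $x = f(F \circ d, F \circ e)$.
\end{lem}

\begin{proof}
In $V$, take a name $\dot{x}$ for $x$ and, for each $n$, a code for a Baire set representing $\truth{\dot{x}(n) = 1}$. Let $b$ be the set of coordinates mentioned in these codes. Given $d$ and $e$, replace each clause ``$u(i) = 1$'' in the codes either by ``$y(k) = 1$'' for some $k$ with $d(k) = i$, or by ``$z(k) = 1$'' for some $k$ with $e(k) = i$. Let $f(y,z)(n) = 1$ just in case $(y,z)$ is in the set given by the $n$th modified code.
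\end{proof}

Counting the triples $(f,d,e)$ in $V$, we obtain
\begin{equation}\label{upper}
\mathfrak{c} \leq \lambda \cdot (|X|^{\aleph_{0}})^{V}.
\end{equation}

The second lemma is a form of the well-known fact that the random reals added by $\mathbb{B}(X)$, for uncountable $X$, make up a Sierpi\'{n}ski set. Its proof contains our only computation with the measure $m$.

\begin{lem}\label{avoid}
For each null set $N$ in $V[F]$ there is a countable $S(N) \subseteq X$ in $V$ such that $F \circ e \notin N$ whenever $e$ is injective and $\ran(e) \cap S(N)$ is finite.
\end{lem}

\begin{proof}
Take clopen sets $C_{n}$ for $N$ as in Section \ref{facts}. We identify clopen sets with their finite descriptions. In $V$, fix a sequence of names $\dot{C}_{n}$ for the sets $C_{n}$, such that every condition forces $\dot{C}_{n}$ to be clopen and of measure at most $2^{-n}$. There are countably many Boolean values $\truth{\dot{C}_{n} = C}$, for $n \in \omega$ and $C$ clopen. Let $S(N)$ be the set of coordinates mentioned in a choice of codes for them.

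Suppose that $e$ is injective and that $J = e^{-1}[S(N)]$ is finite. For clopen $C$, let $C^{+}$ be the set of points which agree outside $J$ with some member of $C$, so that $\mu(C^{+}) \leq 2^{|J|}\mu(C)$. The event $\truth{\dot{F} \circ e \in C^{+}}$ has measure $\mu(C^{+})$ and depends only on coordinates outside $S(N)$. It is therefore independent of $\truth{\dot{C}_{n} = C}$, and
$$m(\truth{\dot{F} \circ e \in \dot{C}_{n}}) \leq \sum_{C} m(\truth{\dot{C}_{n} = C}) \cdot \mu(C^{+}) \leq 2^{|J| - n}.$$
By the Borel--Cantelli lemma, $\bigwedge_{k} \bigvee_{n \geq k} \truth{\dot{F} \circ e \in \dot{C}_{n}} = 0$. So $F \circ e$ is in $C_{n}$ for only finitely many $n$, and hence is not in $N$.
\end{proof}

\subsection{The covering property}

The next theorem says that if we discard a null set from the domain of every Borel function, then $\lambda$ many of the resulting ranges still cover the reals.

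\begin{thrm}\label{cover}
In $V[F]$, suppose that a null set $N_{g}$ is given for each Borel function $g \colon \creals \to \creals$. Then there is a set $\mathcal{G}$ of at most $\lambda$ such functions for which
$$\creals = \bigcup_{g \in \mathcal{G}} g[\creals \setminus N_{g}].$$
\end{thrm}

\begin{proof}
If $|X| \leq \lambda$, then $\mathfrak{c} \leq \lambda$ by (\ref{upper}), and the constant functions suffice. So assume that $|X| > \lambda$. For each $Y$ of size $\lambda$, let $\mathcal{G}(Y)$ consist of the functions
$$z \mapsto f(F \circ d, z), \qquad \text{where } f \in \mathcal{F} \text{ and } d \colon \omega \to Y.$$
Since $Y$ and $d$ are in $V$, where $\lambda^{\aleph_{0}} = \lambda$, we have $|\mathcal{G}(Y)| \leq \lambda$. Working in $V[F]$, choose an increasing sequence of sets $Y_{\alpha} \in V$ $(\alpha < \omega_{1})$, each of size $\lambda$, such that
$$S(N_{g}) \subseteq Y_{\alpha + 1} \qquad \text{for all } g \in \mathcal{G}(Y_{\alpha}).$$
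The c.c.c.\ allows this, as at each stage at most $\lambda$ coordinates have to be covered. (The sequence itself need not be in $V$.) Let $\mathcal{G} = \bigcup_{\alpha < \omega_{1}} \mathcal{G}(Y_{\alpha})$.

Given $x \in \creals$, take $b$ as in Lemma \ref{read}. Being countable, $b$ misses $Y_{\alpha + 1} \setminus Y_{\alpha}$ for some $\alpha$. So there exist in $V$ a function $d \colon \omega \to Y_{\alpha}$ and an injection $e \colon \omega \to X \setminus Y_{\alpha + 1}$ whose ranges together cover $b$. By Lemma \ref{read}, $x = g(F \circ e)$ for some $g \in \mathcal{G}(Y_{\alpha})$. The range of $e$ misses $S(N_{g})$, so $F \circ e \notin N_{g}$ by Lemma \ref{avoid}.
\end{proof}

This yields Theorem 2.7 of \cite{LNS}, with compact sets in place of Borel sets.

\begin{thrm}\label{union}
Let $X$ be any nonempty set. In the $\mathbb{B}(X)$ extension, each universally measurable subset $A$ of a Polish space $P$ is a union of at most $\mathfrak{c}^{V}$ compact sets.
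\end{thrm}

\begin{proof}
We may assume that $P$ is nonempty, and fix a Borel surjection $h \colon \creals \to P$. For each Borel $g \colon \creals \to \creals$, the function $h \circ g$ carries $\mu$ to a measure whose completion measures $A$. So there is a $\sigma$-compact $K_{g} \subseteq A$ such that
$$N_{g} = (h \circ g)^{-1}[A \setminus K_{g}]$$
is null. Take $\mathcal{G}$ as in Theorem \ref{cover}. Each point of $A$ has the form $h(g(z))$ with $g \in \mathcal{G}$ and $z \notin N_{g}$, and then it lies in $K_{g}$. Thus $A = \bigcup_{g \in \mathcal{G}} K_{g}$.
\end{proof}

Compact universally null sets are countable, so Theorem \ref{union} also bounds the size of the universally null sets in the extension by $\mathfrak{c}^{V}$, as in Laver's result.

\subsection{The converse and the count}

The following fact is known (see \cite{M82} and Section 552 of \cite{F5}). We obtain it by applying Lemma \ref{avoid} to the usual almost disjoint family of branches through a tree.

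\begin{lem}\label{cov}
Suppose that $|X| > \lambda$, and let $\theta = (|X|^{\aleph_{0}})^{V}$. In $V[F]$, $\mathfrak{c} = \theta$, and fewer than $\mathfrak{c}$ null sets cannot cover $\creals$.
\end{lem}

\begin{proof}
In $V$, fix an injection $j \colon {^{<\omega}}X \to X$, and for each of the $\theta$ sequences $t \in {^{\omega}}X$ define an injection $e_{t}$ by $e_{t}(n) = j(t \upharpoonright n)$. Still in $V$, let $S$ be countable. If $\ran(e_{t}) \cap S$ is infinite, then all values of $t$ are among the countably many entries of the sequences in $j^{-1}[S]$, and this holds for at most $\lambda$ sequences $t$.

By Lemma \ref{avoid}, then, each null set in $V[F]$ contains $F \circ e_{t}$ for at most $\lambda$ of the $\theta$ indices $t$. As $\theta > \lambda$, at least $\theta$ null sets are needed to cover $\creals$. Singletons are null, so $\theta \leq \mathfrak{c}$, and (\ref{upper}) gives equality.
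\end{proof}

We can now prove Theorem 2.9 of \cite{LNS}. The passage from (iii) to (i) is the argument credited there to Fremlin.

\begin{thrm}\label{equiv}
Suppose that $|X| > \mathfrak{c}^{V}$. In the $\mathbb{B}(X)$ extension, the following conditions on a subset $A$ of a Polish space $P$ are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $A$ is universally measurable.
\item[\textup{(ii)}] Each of $A$ and $P \setminus A$ is a union of at most $\mathfrak{c}^{V}$ Borel sets.
\item[\textup{(iii)}] Each of $A$ and $P \setminus A$ is a union of fewer than $\mathfrak{c}$ Borel sets.
\end{enumerate}
\end{thrm}

\begin{proof}
Theorem \ref{union}, applied to $A$ and to $P \setminus A$, shows that (i) implies (ii). Since $\lambda < \mathfrak{c}$ by Lemma \ref{cov}, (ii) implies (iii).

Assume (iii), and let $\nu$ be a Borel probability measure on $P$. Choose Borel sets $B_{0} \subseteq A$ and $B_{1} \subseteq P \setminus A$ of the largest possible $\nu$-measure, and let $H = P \setminus (B_{0} \cup B_{1})$. It suffices to show that $\nu(H) = 0$. If not, let $g \colon \creals \to P$ be a Borel function carrying $\mu$ to the measure $B \mapsto \nu(B \cap H)/\nu(H)$. By the choice of $B_{0}$ and $B_{1}$, this measure vanishes on every Borel subset of $A$ and on every Borel subset of $P \setminus A$. So the $g$-preimages of the Borel sets in (iii) are null. They cover $\creals$, contrary to Lemma \ref{cov}.
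\end{proof}

Finally we have the answer to Mauldin's question, Theorem 2.21 of \cite{LNS}.

\begin{thrm}\label{count}
Let $\kappa$ be an infinite cardinal such that $\kappa^{\lambda} = \kappa$ in $V$, where $\lambda = \mathfrak{c}^{V}$. In the $\mathbb{B}(\kappa)$ extension, $2^{\aleph_{0}} = 2^{\aleph_{1}} = 2^{\lambda} = \kappa$, and every infinite Polish space has exactly $\kappa$ universally measurable subsets.
\end{thrm}

\begin{proof}
In $V$ we have $\kappa > \lambda$ and $\kappa^{\aleph_{0}} = \kappa$, so $\mathfrak{c} = \kappa$ by Lemma \ref{cov}. Each subset of $\lambda$ in the extension is the preimage of the generic filter under a ground model function from $\lambda$ to $\mathbb{B}(\kappa)$, and $V$ has at most $(\kappa^{\aleph_{0}})^{\lambda} = \kappa$ such functions. So in the extension
$$\kappa = 2^{\aleph_{0}} \leq 2^{\aleph_{1}} \leq 2^{\lambda} \leq \kappa.$$
By Theorem \ref{union}, a Polish space has at most $(2^{\aleph_{0}})^{\lambda} = 2^{\lambda} = \kappa$ universally measurable subsets. If the space is infinite, its countable subsets already provide $\kappa$ of them.
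\end{proof}

\section{CPA and the earlier proofs}

The statement of Theorem \ref{cover} is modelled on the Covering Property Axiom of Ciesielski and Pawlikowski \cite{CiPa}, which holds in the iterated Sacks model. Our deduction of Theorem \ref{union} from it parallels the use of that axiom in Section 3 of \cite{LNS}. Thus Mauldin's question can be treated in the same way in the Sacks and random models, by a covering statement which does not mention universal measurability.

The argument closest to ours is the first proof in \cite{LNS}. There one fixes a name for $A$ and finds a set $Y$ which supports Borel approximations to $A$ for all measures supported by $Y$. One then invokes the theorem that $\mathbb{B}(X)$ is equivalent to $\mathbb{B}(Y) * \mathbb{B}(X \setminus Y)$, with the second algebra computed in the intermediate model (552P of \cite{F5}). This is what gives the quotient of a name for a real a distribution in that model, and the distribution and its null sets are then transferred between the two models. The second proof in \cite{LNS} builds conditional measures directly, and classifies tuples of conditions and names up to isomorphism.

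In our proof the measure on $\creals$ stays fixed and only the function $g$ varies. The exceptional sets are then ordinary null sets of the final model, described by sequences of clopen sets, and nothing has to be transferred to a smaller model. As a result, the factorization theorem, the quotient names and the reinterpretation of measures are all replaced by the displayed inequality in the proof of Lemma \ref{avoid}, which needs only the independence of events with disjoint supports. (Lemma 2.19 of \cite{LNS} is a related statement for conditional measures.) The same inequality gives Lemma \ref{cov}, which enters Fremlin's argument in \cite{LNS} as a separate quoted fact.

\end{document}
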